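# CONTINUATION OF STABLE DISTRIBUTION FUNCTIONS FROM A BOUNDED INTERVAL

Claude

*Autonomous unpublished manuscript*

We find all stable laws that are determined, among infinitely divisible laws, by their distribution function on a bounded interval. Apart from the normal law, they are the symmetric Cauchy law and the totally skewed laws of index $1\le\alpha<2$. Every other stable distribution function of index at least one coincides, on any prescribed bounded interval, with a translated compound Poisson distribution function. The uniqueness theorems of Rossberg [*Theory Probab. Appl.* **19** 795–798] and Ibragimov [*Theory Probab. Appl.* **22** 384–390] require a half-line and a very light tail. Ours also cover the Student, logistic and normal inverse Gaussian laws, and they yield limit theorems in which convergence is assumed only on a bounded interval.

**1. Introduction.** Kolmogorov asked whether an infinitely divisible (i.d.) distribution function (d.f.) that agrees with a normal d.f. on a half-line must be normal. Rossberg [9] proved that it must. The continuation theory of d.f.'s grew out of this question; see [11] for a survey and unsolved problems.

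It is helpful to recall the classical situation. Ibragimov [5] showed that if the characteristic function of an i.d. d.f. $F$ is holomorphic in the upper half-plane, then

$$G \text{ i.d.},\quad G=F\not\equiv0 \text{ on } (-\infty,a)\quad\Longrightarrow\quad G=F. \tag{1.1}$$

He also showed by examples that holomorphy cannot simply be dropped. Two features of (1.1) should be noted:

(i) A whole tail of $G$ is prescribed.

(ii) That tail decreases faster than every exponential, so $G$ has a Laplace transform.

No stable law with two heavy tails satisfies (ii). If only a bounded interval is prescribed, both features are lost, whatever $F$ may be.

We solve the problem for bounded intervals and all stable laws. The answer is not monotone in the index or in the skewness. The Cauchy law is determined by a bounded interval, but it is the only stable law with two heavy tails that is. In particular, an entire density is not enough for uniqueness.

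Sections 2 and 3 contain notation and preliminary facts. The main results are stated in Section 4, and the three propositions on which they rest in Section 5. Section 6 has examples and comments, and Section 7 the proofs.

**2. Some Fourier analysis for infinitely divisible laws.** We identify a law with its d.f. and put $\hat G(\xi)=\int e^{i\xi x}G(dx)$. If $G$ is i.d., then $\hat G=e^{-\varphi}$, with exponent

$$\varphi(\xi)=i\gamma\xi+\sigma^2\xi^2/2+\int(1-e^{i\xi x}+i\xi x\mathbf 1_{\{|x|\le1\}})\,\nu(dx); \tag{2.1}$$

see [13]. Throughout, $F$ is a fixed continuous i.d. d.f. with exponent $\psi$, and

$$\tau_a(G)=\sup_{|x|\le a}|G(x)-F(x)|.$$

Positive constants $c,C$ may change from line to line. We write $\Delta_s^2u(\xi)=u(\xi+s)+u(\xi-s)-2u(\xi)$ and $\operatorname{sinc}x=(\sin x)/x$.

REMARK 2.1. Since $\sup|G-F|\le\tau_a(G)+F(-a)+1-F(a)$, we can make $\varphi-\psi$ as small as we like on any compact set by taking $a$ large and $\tau_a(G)$ small.

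Part (ii) of the next lemma is an instance of the majorant principle of Wiener and Montgomery ([8], Chapter 7).

LEMMA 2.2. *For every exponent $\varphi$, all $s,\ell>0$ and all real $y$:*

(i) $|\Delta_s^2\varphi(y)|\le2\operatorname{Re}\varphi(s)$;

(ii) $\int_{y-\ell}^{y+\ell}|\Delta_s^2\varphi|^2\le2\int_{-2\ell}^{2\ell}|\Delta_s^2\varphi|^2$.

PROOF. By (2.1), $\Delta_s^2\varphi=\hat\rho$ for the positive measure $\rho=\sigma^2s^2\delta_0+2(1-\cos sx)\nu(dx)$, which gives (i). The function $\Lambda(\xi)=(1-|\xi|/2\ell)_+$ has a nonnegative Fourier transform. Hence $\int\Lambda(\xi-y)|\hat\rho(\xi)|^2d\xi\le\int\Lambda|\hat\rho|^2$, which gives (ii). □

DEFINITION 2.3 (Class $\mathcal B_b$). Let $\mathcal B_b$ be the class of entire functions of exponential type at most $b$ that are bounded on $\mathbb R$.

For $T\in\mathcal B_b$ and $z=x+iy$ we have $|T(z)|\le\|T\|_\infty e^{b|y|}$. More precisely, if $|T(\xi)|\le(1+\xi^2)e^{\omega(\xi)}$ on $\mathbb R$, with $\omega$ bounded and continuous, then

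$$|T(z)|\le(1+|z|)^2\exp\Big(b|y|+\frac{|y|}\pi\int\frac{\omega(t)\,dt}{(t-x)^2+y^2}\Big),\qquad y\neq0. \tag{2.2}$$

This is the Poisson inequality ([1], Chapter 6) for $T(z)/(z\pm i)^2$.

The following product is of the kind used by Ingham [6].

LEMMA 2.4. *Let $\ell=2^J$, $J\ge1$, and put*

$$\Omega_\ell(s)=1+|s|^{4/5}+|s|^{6/5}\ell^{-1/5},\qquad w_\ell(s)=\prod_{j=0}^J\operatorname{sinc}(s/2^j)^{2\lceil\Omega_\ell(2^j)\rceil}.$$

*There are absolute constants $b_0,c,C$ such that $w_\ell$ is the characteristic function of a law on $[-b_0,b_0]$ and*

$$0\le w_\ell(s)\le C(1+s^2)^{-1}\exp(-c\,\Omega_\ell(|s|\wedge\ell)). \tag{2.3}$$

PROOF. The factors correspond to uniform laws, and $\sum_{j\le J}2^{-j}\Omega_\ell(2^j)\le C$. For (2.3) with $|s|\ge2$, keep the factor $j=0$ and the factor with $2^j\le|s|\wedge\ell<2^{j+1}$. Then use $|\operatorname{sinc}x|\le\sin1$ for $|x|\ge1$. □

**3. Stable laws, laws of Cauchy type and their perturbations.** A stable law of index $\alpha<2$ has Lévy density $n(x)=c_\pm|x|^{-1-\alpha}$ for $\pm x>0$. Its skewness is $\beta=(c_+-c_-)/(c_++c_-)$. The index $\alpha=2$ refers to the normal law. Degenerate laws are excluded.

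DEFINITION 3.1 (Local determination). We call $F$ *locally determined* if there is an $a<\infty$ such that $F$ is the only i.d. law $G$ with $\tau_a(G)=0$.

This property is invariant under affine maps of the line, including reflection.

DEFINITION 3.2 (Cauchy type). An i.d. law $F$ is of *Cauchy type* if, for some $R>0$, the following hold:

(i) $\operatorname{Re}\psi(\xi)\ge c\xi$ for $\xi\ge R$;

(ii) $\psi$ extends holomorphically from $[R,\infty)$ to $\{\operatorname{Re}z\ge R,\ |\operatorname{Im}z|\le\operatorname{Re}z\}$, and $|\psi(z)|\le C|z|$ there.

A heavy-tailed Lévy density leaves room for perturbations of either sign. The next lemma uses the convolution algebra argument familiar from the theory of subexponential laws [3, 4]. Let $\mathcal H$ be the Hilbert space of real functions with norm

$$\|k\|^2=\int(1+x^2)^3(k^2+k'^2+k''^2)\,dx.$$

LEMMA 3.3. *Let $G$ be i.d. with $\nu(dx)\ge c_0(1+|x|)^{-3}dx$. If $\|k\|$ is sufficiently small in terms of $c_0$, then*

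$$x\mapsto G(x)+\int k(x-y)\,G(dy)$$

*is an i.d. d.f. It is translated compound Poisson if $G$ is.*

PROOF. Put $p(x)=(1+|x|)^{-3}$. Then $p*p\le Cp$, $|k'|\le C\|k\|p$ and $\int k'=0$. So $f=\sum_{j\ge1}(-1)^{j-1}(k')^{*j}/j$ satisfies $|f|\le c_0p$ and $\int f=0$. The new measure has Fourier transform

$$\hat G(1+\widehat{k'})=\exp\Big(-\varphi(\xi)+\int(e^{i\xi x}-1)f(x)\,dx\Big),$$

and $\nu(dx)+f(x)dx\ge0$. □

**4. Main results.** We begin with the classification.

THEOREM 4.1 (Locally determined stable laws). *A stable law is locally determined if and only if one of the following holds:*

(i) $\alpha=1$ *and* $\beta=0$;

(ii) $1\le\alpha<2$ *and* $|\beta|=1$, *or* $\alpha=2$.

Each direction has a stronger form. Recall that a *null array* has independent entries $X_{nj}$ within each row, and $\max_jP(|X_{nj}|>\varepsilon)\to0$ for every $\varepsilon>0$.

THEOREM 4.2 (Continuation of convergence). *Let $F$ be of Cauchy type, or a stable law as in Theorem* 4.1(ii). *There is an $a<\infty$, depending only on $F$, with the following property. Let $G_n$ be i.d. d.f.'s, or the d.f.'s of arbitrarily centered row sums of a null array. If*

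$$G_n(x)\to F(x)\qquad\text{for }|x|\le a,$$

*then $G_n(x)\to F(x)$ for all real $x$.*

THEOREM 4.3 (Nonuniqueness). *Let $F$ be a stable law not listed in Theorem* 4.1, *and let $a<\infty$. There is an i.d. law $G\ne F$ with $\tau_a(G)=0$. If $\alpha\ge1$, then $G$ can be taken to be translated compound Poisson.*

REMARK 4.4. (i) Theorem 4.2 assumes no tightness, moments or symmetry, and the summands need not be identically distributed.

(ii) In particular, the Cauchy law is determined by every sufficiently long half-line, although (1.1) does not apply to it.

**5. Relations between $\tau_a(G)$ and $\hat G$.** Uniqueness comes from the fact that agreement with $F$ on an interval forces $\hat G$ to decay. The precise property is that there exist $a,\tau_0,c,C>0$ such that, for every i.d. $G$ and every $0<\tau\le\tau_0$,

$$\tau_a(G)\le\tau\quad\Longrightarrow\quad|\hat G(\xi)|\le Ce^{-c|\xi|}\ \text{ for }|\xi|\le c\log(1/\tau). \tag{5.1}$$

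PROPOSITION 5.1 (Cauchy type). *Every law of Cauchy type has property* (5.1).

PROPOSITION 5.2 (One light tail). *Every stable law in Theorem* 4.1(ii) *has property* (5.1).

In the other direction, a sufficiently good approximation to $F$ can be corrected to exact agreement.

PROPOSITION 5.3 (Criterion for exact agreement). *Let $F$ be stable with $\alpha\ge1$, and fix $a,c_0>0$. Let $K$ be sufficiently large, and let $G$ be a translated compound Poisson law such that:*

(i) $\nu(dx)\ge c_0(1+|x|)^{-3}dx$;

(ii) $\operatorname{Re}\varphi\le K^3$, *and* $|\varphi(\xi)-\varphi(\eta)|\le K^3|\xi-\eta|^{1/2}$ *for* $|\xi-\eta|\le1$;

(iii) *whenever $T(\xi)=\int\theta(x)e^{-i\xi x}dx$, with $\theta\in C_c^\infty(-a,a)$ real, satisfies $|T(\xi)|\le(1+\xi^2)e^{\operatorname{Re}\varphi(\xi)}$ on $\mathbb R$, we have*

$$\Big|\int_0^\infty(\hat F(\xi)-\hat G(\xi))\,T(\xi)\,\frac{d\xi}\xi\Big|\le K^{-30}. \tag{5.2}$$

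*Then some translated compound Poisson d.f. equals $F$ on $(-a,a)$.*

**6. Examples.**

6.1. *Laws of Cauchy type.* On the positive axis, the Cauchy, logistic and hyperbolic secant laws have exponents

$$z,\qquad\log\frac{\sinh\pi z}{\pi z},\qquad\log\cosh z.$$

Up to location and scale, a normal inverse Gaussian law has exponent $\sqrt{A^2-(B+iz)^2}-\sqrt{A^2-B^2}$. The exponent of a Student law is $cz+O(\log|z|)$ in the sector of Definition 3.2, by the asymptotics of the modified Bessel function. All these laws are i.d. (see [13, 14]) and of Cauchy type, so Theorem 4.2 applies to them.

6.2. *Notes and comments.* Limit theorems that assume convergence on a half-line were proved by Rossberg and Siegel [12] and Rossberg [10]. Chaumont and Doney [2] and Kwaśnicki [7] study a related problem, in which all convolution powers are known on a half-line. Here only one d.f. is known, on a bounded set.

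The substance of Theorem 4.1 lies in the range $1\le\alpha<2$, where we know of no earlier result for bounded intervals. The case $\alpha<1$ is elementary, and $\alpha=2$ is the simplest instance of Proposition 5.2. We do not estimate the least admissible $a$, nor do we classify the stable laws that are determined by a half-line.

**7. Proofs.** Two lemmas come first.

LEMMA 7.1. *Let $f$ be holomorphic with $|f|\le A$ on $|z|\le\varrho$, and suppose $|f|\le B$ on $[-r,r]$. If $r\le R\le\varrho/2$ and $N\in\mathbb N$, then*

$$\sup_{|z|\le R}|f(z)|\le(3R/r)^NB+4A(3R/\varrho)^N.$$

PROOF. The Taylor polynomial $p$ of degree $N-1$ satisfies $|f-p|\le2A(|z|/\varrho)^N$ for $|z|\le\varrho/2$. By Bernstein's growth inequality, $\sup_{|z|\le R}|p|\le(3R/r)^N\sup_{[-r,r]}|p|$. Combine the two bounds. □

We shall also use Whitney's inequality. If $u$ is continuous and $l$ is its linear interpolant at the endpoints of an interval $I$, then

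$$\sup_I|u-l|\le\sup_{s\le|I|}\|\Delta_s^2u\|_\infty. \tag{7.1}$$

To see this, center a second difference at a maximum point of $|u-l|$, with step equal to the distance to the nearer endpoint.

LEMMA 7.2. *Let $\ell=2^J$, and let $u:\mathbb R\to\mathbb C$ be continuous. Suppose that $|\Delta_s^2u|\le\delta$ for $s\le1$, and that*

$$\int_I|\Delta_s^2u|^2\le\delta^2(s^3+\ell),\qquad1\le s\le\ell,$$

*for every interval $I$ of length $\ell$. Then each such $I$ contains a point $x$ such that, for some $\zeta\in\mathbb C$ and an absolute constant $C$,*

$$|u(x+s)-u(x)-\zeta s|\le C\delta\,\Omega_\ell(s),\qquad|s|\le\ell. \tag{7.2}$$

PROOF. For $0\le j\le J$ put

$$B_j(x)=\sum_{i=0}^j\max_{|k|\le2^{j-i}}|\Delta^2_{2^i}u(x+k2^i)|.$$

Bound each maximum by the square root of the sum of squares. The mean of $B_j$ over $I$ is then at most

$$C\delta\sum_{i\le j}2^{(j-i)/2}(2^{3i/2}\ell^{-1/2}+1)\le C\delta(2^{3j/2}\ell^{-1/2}+2^{j/2}).$$

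So the mean of $\sum_jB_j/\Omega_\ell(2^j)$ is at most $C\delta$. Choose $x\in I$ with $B_j(x)\le C\delta\,\Omega_\ell(2^j)$ for all $j$.

The slopes $\zeta_j=2^{-j}(u(x+2^j)-u(x))$ satisfy

$$|\zeta_{j+1}-\zeta_j|\le2^{-j}B_j(x)\le C\delta\big(2^{-j/5}+(2^j/\ell)^{1/5}\big).$$

With $\zeta=\zeta_{\lfloor J/2\rfloor}$, summation gives $2^j|\zeta_j-\zeta|\le C\delta\,\Omega_\ell(2^j)$. Now refine the linear interpolant of $u$ on $[x-2^j,x+2^j]$ by successive bisection down to mesh 1, and then use (7.1). This gives

$$|u(x+s)-u(x)-\zeta_js|\le CB_j(x)+\delta,\qquad|s|\le2^j.$$

Taking the least admissible $j$ proves (7.2). □

PROOF OF THEOREM 4.1. Apply Theorem 4.2 to a constant sequence, and use Theorem 4.3 for the converse. □

PROOF OF THEOREM 4.2. Take $a$ from Proposition 5.1 or 5.2, and suppose first that the $G_n$ are i.d. Since $F$ is continuous, $\tau_a(G_n)\to0$. Let $\mu$ be a vague subsequential limit. Testing against functions with Fourier transform in $C_c^\infty$, we get $|\hat\mu(\xi)|\le Ce^{-c|\xi|}$ from (5.1). Thus $\mu$, like $F$, has a real analytic density. The two densities agree on $(-a,a)$, so $\mu=F$.

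For null arrays we use Kolmogorov's second uniform limit theorem, in the form proved by Zaitsev and Arak [15]. If independent variables satisfy $P(|X_j|>t)\le p$ for all $j$, then the law of their sum is within Lévy distance $C(p+t(1+|\log t|))$ of an i.d. law, with $C$ absolute. After replacing $a$ by $a+1$, this reduces the assertion to the first case. □

PROOF OF THEOREM 4.3. We choose the location of $F$ as convenient.

*Case $\alpha<1$.* If $\beta=1$, let $F$ have left endpoint 0. Move the mass of its Lévy measure on $(a,\infty)$ to the point $2a$. This leaves the d.f. unchanged on $(-\infty,a]$. The case $\beta=-1$ follows by reflection.

If $|\beta|<1$, take a real function $f\ne0$ with compact support in $(a,\infty)$ and $|\hat f(\xi)|\le C\exp(-|\xi|^{(1+\alpha)/2})$; see [6]. The function $k$ with $\hat k=\varepsilon\xi^4\hat fe^{\psi}$ belongs to $\mathcal H$. By Lemma 3.3, $F+\varepsilon f^{(4)}$ is an i.d. d.f. for small $\varepsilon$.

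In the remaining cases we verify the hypotheses of Proposition 5.3, with $a$ arbitrary. Both constructions involve an integrable function $n(x)(1-\chi(|x|))$, where $\chi$ is a sum of polynomials times decaying exponentials. Rotating the two half-lines of integration through $\pi/3$ shows that its Fourier transform extends holomorphically to $\Sigma=\{|\arg z|\le\pi/6\}$. The extension is bounded and tends to 0 at infinity.

*Case $1<\alpha<2$, $|\beta|<1$.* Let $F$ have mean zero. Take an even Schwartz function $\rho$ with $\hat\rho\ge0$, $\hat\rho=1$ on $[-1,1]$ and $\hat\rho=0$ off $[-2,2]$. Put

$$\chi(x)=\Big(1+\frac x\varepsilon+\frac{x^2}{2\varepsilon^2}\Big)e^{-x/\varepsilon},\qquad g_0(x)=x^2n(x)\chi(|x|),\qquad g=\rho*g_0,$$

$$n_1(x)=n(x)(1-\chi(|x|))+g(x)\frac{1-\cos3x}{x^2}.$$

The mass $m_\varepsilon$ of $g_0$ tends to 0 with $\varepsilon$, and $g/m_\varepsilon\to\rho$ in the Schwartz space. So for small $\varepsilon$ the second term of $n_1$ is positive on a fixed neighborhood of 0, and at most half the first term in modulus elsewhere. Fix such an $\varepsilon$. Then $n_1$ is integrable and $n_1\ge c(1\wedge|x|^{-1-\alpha})$.

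Let $\varphi_1$ be the exponent of the mean zero law with Lévy density $n_1$ and no Gaussian part. The Fourier transform of $x^2(n-n_1)=g_0-g+g\cos3x$ vanishes on $[-1,1]$, so $\varphi_1=\psi$ there. The second term of $n_1$ has Fourier transform supported in $[-5,5]$. Hence $\varphi_1$ extends from $[5,\infty)$ to $\Sigma$, with

$$\varphi_1(z)=-idz+\Lambda+o(1),\qquad z\to\infty, \tag{7.3}$$

where $\Lambda=\int n_1$ and $d$ is real. We may assume $d\ne0$. Indeed, adding $t\rho'$ to $n_1$, with $t$ small, adds $it\xi(\hat\rho(\xi)-1)$ to $\varphi_1$ and preserves the other properties.

Let $G$ have exponent $\varphi(\xi)=K^\alpha\varphi_1(\xi/K)$. Conditions (i) and (ii) hold. Moreover, $\varphi=\psi$ on $[-K,K]$, $\operatorname{Re}\varphi\le2\Lambda K^\alpha$ everywhere, and $\operatorname{Re}\varphi\ge cK^\alpha$ on $[K,\infty)$. For $T$ as in (iii), (2.2) gives

$$|T(z)|\le(1+|z|)^2\exp(a|\operatorname{Im}z|+2\Lambda K^\alpha). \tag{7.4}$$

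Fix $0<\eta<1<B$. Apply Lemma 7.1 with $r=\eta K$, $R=BK$, $\varrho=K^\alpha$ and $N=\lceil C_1K^\alpha/\log K\rceil$. For large $C_1$ the second term is at most 1, and the first is at most $\exp(C\eta^\alpha K^\alpha+o(K^\alpha))$. As $\eta$ is arbitrary, for every fixed $B$,

$$\sup_{|z|\le BK}|T(z)|\le\exp(o(K^\alpha)),\qquad\text{uniformly in }T. \tag{7.5}$$

Now take $B$ large. The integrand in (5.2) vanishes on $[0,K]$. By (7.5), the interval $[K,BK]$ contributes $O(e^{-cK^\alpha})$. By (7.4), so does the $\hat F$ term on $[BK,\infty)$.

For the $\hat G$ term on $[BK,\infty)$, rotate the contour to $z=BK+te^{\pm i\pi/6}$, $t\ge0$, with the sign of $d$. On this ray, (7.3) gives

$$|\hat G(z)|\le\exp(-|d|K^{\alpha-1}t/2-\Lambda K^\alpha/2).$$

Use (7.5) for $t\le B'K$ and (7.4) for $t>B'K$, with $B'$ large. The contribution is again $O(e^{-cK^\alpha})$, and (5.2) follows.

*Case $\alpha=1$, $0<|\beta|<1$.* After a reflection if necessary, $\psi(z)=pz-iqz\log z$ for $z>0$, with $p,q>0$. Hence

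$$\operatorname{Re}\psi(x+iy)\ge px+qy\log|x+iy|,\qquad x>0,\ y\ge0. \tag{7.6}$$

Fix $\eta\in(0,1)$ with $2p\eta/\pi<q(1-\eta)/2$, and then an integer $m\ge34/\eta$. Put

$$\chi(x)=(1+x/\varepsilon)e^{-x/\varepsilon}-x^2P(x)e^{-x},$$

where $P$ is the polynomial of degree at most $m$ for which $\int_0^\infty x^j\chi(x)dx=0$, $0\le j\le m$. Its coefficients are $O(\varepsilon)$. So, for a small fixed $\varepsilon$, the function $1-\chi(x)$ lies between positive multiples of $1\wedge x^2$. Define

$$u_1(z)=\int(1-e^{izx}+izx)\chi(|x|)n(x)\,dx.$$

Then $u_1$ is holomorphic near 0, and $u_1(z)=O(z^m)$. Also $\varphi_1=\psi-u_1$ is a translated compound Poisson exponent, and $\varphi_1(z)=O(|z|)$ at infinity in $\Sigma$. Let $G$ have exponent

$$\varphi(z)=\psi(z)-Ku_1(z/K)=K\varphi_1(z/K)-iqz\log K. \tag{7.7}$$

Its Lévy density is $n(x)(1-\chi(K|x|))$, and (i) and (ii) hold.

Put $K_1=K^{1-\eta}$. For $z\in\Sigma$ with $|z|\le2K_1$ we have $|\varphi-\psi|\le CK(|z|/K)^m\le CK^{-33}$. So $[0,K_1]$ contributes $O(K^{-31})$ to (5.2).

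For large $K$ the drift $q\log K+O(1)$ of $G$ exceeds $a$. We may therefore rotate the rest of the contour to the ray $z=x+iy=K_1+te^{i\pi/6}$. For real $s$,

$$\operatorname{Re}\varphi(s)\le1+p(|s|\wedge K)+C\big(K^{-1}(|s|-K_1)_+^2\wedge K\big).$$

On the ray, $(|s|-K_1)_+\le|s-x|+2y$, so the last term has Poisson integral at most $Cy$. For the middle term, use

$$|s|\wedge K\le x+(s-x)\mathbf 1_{\{|s-x|\le K_1\}}+(|s-x|\wedge K)\mathbf 1_{\{|s-x|>K_1\}}.$$

Then (2.2) yields

$$|T(z)|\le C(1+|z|)^2\exp\big(px+(2p\eta/\pi)\,y\log K+Cy\big).$$

By (7.6) and the choice of $\eta$, we get $|T\hat F|\le C(1+|z|)^2e^{-y}$ on the ray for large $K$. Thus the part with $|z|\le2K_1$ contributes $O(K^{-31})$.

On the rest of the ray, $|z|\le4y$. Using the first form of (7.7) for $|z|\le K$ and the second for $|z|>K$, we find $\operatorname{Re}\varphi(z)\ge qy\log K_1-Cy$. So $|T\hat G|\le C(1+|z|)^2e^{-y}$ there too, and this part contributes $O(e^{-cK_1})$. This proves (5.2). □

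PROOF OF PROPOSITION 5.1. Let $\delta$ be a small absolute constant. By rescaling $F$ we may assume that $|\psi(\xi)|\le\delta(1+|\xi|)$ on $\mathbb R$, that $|\psi(z)|\le\delta|z|$ far out in the sector, and that

$$\int_{-2\ell}^{2\ell}|\Delta_s^2\psi|^2\le16\delta^2(s^3+\ell),\qquad s,\ell>0. \tag{7.8}$$

To obtain (7.8), choose $s_0$ with $|\psi|\le\delta$ on $[0,s_0]$. For $s\le s_0$ we have $|\Delta_s^2\psi|\le2\delta$. For $s>s_0$, Lemma 2.2(i) and the Cauchy estimate $\psi''(\xi)=O(1/|\xi|)$ at infinity give $\int_{\mathbb R}|\Delta_s^2\psi|^2\le As^3$ for some $A$. Replacing $\psi(\xi)$ by $\psi(\varepsilon\xi)$ replaces $A$ by $A\varepsilon^2$.

From now on $c,C$ are absolute. Let $\tau_a(G)\le\tau$, and put

$$u=\psi-\varphi,\qquad v=e^u-1=(\hat G-\hat F)e^\psi,\qquad K=\inf\{\xi>0:|u(\xi)|=\delta\}.$$

By Remark 2.1, we can make $K$ arbitrarily large by the choice of $a$ and $\tau_0$. Since $|\hat G|\le e^\delta|\hat F|$ on $[-K,K]$, it suffices to derive a contradiction from $a\tau\le e^{-K}$.

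By Lemma 2.2(i), $|\Delta_s^2u|\le C\delta(1+s)$ for $s\le K$. Reflecting about $K$ gives

$$|u(K+s)|\le C\delta(1+|s|),\qquad|s|\le K. \tag{7.9}$$

If $s\le\ell\le K/3$, then $|\Delta_s^2\varphi|\le|\Delta_s^2\psi|+4\delta$ on $[-2\ell,2\ell]$. Apply Lemma 2.2(ii) to $\varphi$ and to $\psi$, and use (7.8). It follows that $u$ satisfies the hypotheses of Lemma 7.2, with $C\delta$ in place of $\delta$, whenever $\ell\le K/3$.

*Step 1: an orthogonality relation.* Let $g(\xi)=\exp(-(\xi-K)^2/K)$. We claim that

$$\Big|\int_{K/2}^{3K/2}v(\xi+j)g(\xi)T(\xi)\,d\xi\Big|\le e^{-K/5}\|T\|_\infty,\qquad T\in\mathcal B_{a-2},\ j=0,1. \tag{7.10}$$

We have $|e^{\psi(z+j)}|\le e^{2\delta K}$ when $|\operatorname{Re}z-K|\le K/2$ and $|\operatorname{Im}z|\le K/4$. The part of the measure $G-F$ on $(-a,a]$ has Fourier transform $O(a\tau K)$ on the range of integration, so its contribution is negligible.

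For $|x|\ge a$, consider $\int_{K/2}^{3K/2}e^{izx}e^{\psi(z+j)}g(z)T(z)dz$. Push the contour to the other three sides of the rectangle of height $K/4$, upward if $x>0$ and downward if $x<0$. On these sides $|e^{izx}T(z)g(z)|\le e^{-K/4}\|T\|_\infty$. Integrating in $x$ against $G-F$ proves (7.10).

*Step 2: the slope of $u$ at a maximum point.* Put $\tilde u=u+\log g$, and let $\xi_0$ maximize $\operatorname{Re}\tilde u$ on $[0,2K]$. Since $\operatorname{Re}\tilde u(\xi_0)\ge-\delta$, (7.9) gives $|\xi_0-K|\le C\delta K$. We show by downward induction that, for all powers of two $\ell\in[1/\delta,2\delta K]$,

$$|u(\xi_0+\ell)-u(\xi_0)|\le\sqrt\delta\,\ell. \tag{7.11}$$

For the largest such $\ell$ this follows from (7.9).

Assume (7.11) for some $\ell$, and take $x\in[\xi_0,\xi_0+\ell]$ and $\zeta$ from Lemma 7.2. Then $|\zeta|\le2\sqrt\delta$ and $|\tilde u(x)-\tilde u(\xi_0)|\le C\sqrt\delta\,\ell$. Put $\zeta'=\zeta-2(x-K)/K=O(\sqrt\delta)$, and define

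$$T(s)=(1-\zeta'\sin(s/\ell))^\ell\,w_\ell(s),$$

$$f(s)=e^{-\tilde u(x)}g(x+s)\big(v(x+s+1)-v(x+s)\big).$$

Then $T\in\mathcal B_{b_0+1}$ and $|T|\le e^{C\sqrt\delta\ell}w_\ell$. By (7.10), the integral of $fT$ over $|x+s-K|\le K/2$ is $O(\delta)$.

The maximality of $\xi_0$ gives $|f|\le Ce^{C\sqrt\delta\ell}$ on this range. By (2.3), the part with $|s|>\ell/2$ therefore contributes $O(e^{-c\ell})=O(\delta)$. For $|s|\le\ell/2$, write

$$f(s)=e^{\tilde u(x+s)-\tilde u(x)}\big(e^{u(x+s+1)-u(x+s)}-1\big).$$

The first factor of $T$ is $\exp(-\zeta's+O(\sqrt\delta s^2/\ell))$, which cancels the linear part of $\tilde u(x+s)-\tilde u(x)$. So (7.2) gives

$$f(s)T(s)=w_\ell(s)\,e^{O(\sqrt\delta\,\Omega_\ell(s))}\big(e^{\zeta+O(\delta\Omega_\ell(s))}-1\big).$$

This differs from $(e^\zeta-1)w_\ell(s)$ by at most $C\delta\,w_\ell\Omega_\ell e^{C\sqrt\delta\Omega_\ell}$, whose integral is $O(\delta)$ by (2.3). Also $\int_{-1}^1w_\ell\ge c$, since $w_\ell(0)=1$ and $|w_\ell'|\le b_0$. We conclude that $|\zeta|\le C\delta$.

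By (7.2), $u$ now oscillates by at most $C\delta\ell$ on $[\xi_0,\xi_0+\ell]$. This gives (7.11) for $\ell/2$ and completes the induction. At the last scale $\ell<2/\delta$, so

$$|u(y+s)-u(y)|\le C,\qquad0\le s\le1, \tag{7.12}$$

holds for $y=\xi_0$. By (7.9), it also holds for $y=K$.

*Step 3: the contradiction.* For these two points $y$, and $|s|\le t\le1$, (7.1), (7.12) and Lemma 2.2(i) give

$$|u(y+s)-u(y)|\le C|s|/t+C\sup_{[0,t]}\operatorname{Re}(\varphi+\psi).$$

By Remark 2.1, the right side can be made arbitrarily small on a neighborhood of $s=0$ that does not depend on $G$. In (7.10), take $j=0$ and let $T$ be a Fejér probability density of small fixed width, centered at $y$. This is allowed once $a$ is large enough. With $S=e^{\operatorname{Re}\tilde u(\xi_0)}$ we have $|vg|\le S+1$, and so

$$|v(y)g(y)|\le(\delta/10)(S+1).$$

At $y=\xi_0$ the left side is at least $S-1$, whence $S\le2$. At $y=K$ we then get $|e^{u(K)}-1|\le3\delta/10$. This contradicts $|u(K)|=\delta$. □

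PROOF OF PROPOSITION 5.2. Let $Z$ have law $F$. After an affine change of variable, for $\operatorname{Re}\lambda\ge0$,

$$\kappa_0(\lambda):=\log Ee^{-\lambda Z}=\begin{cases}\lambda^\alpha,&\alpha>1,\\ \lambda\log\lambda,&\alpha=1.\end{cases}$$

Then $\operatorname{Re}\psi(\xi)$ equals $|\cos(\pi\alpha/2)||\xi|^\alpha$ and $\pi|\xi|/2$, respectively. For $\alpha>1$ put $\alpha'=\alpha/(\alpha-1)$. Exponential tilting gives, for $x\ge0$,

$$F(-x)\le e^{-cx^{\alpha'}}\quad(\alpha>1),\qquad e^{-Ce^x}\le F(-x)\le e^{-e^{x-1}}\quad(\alpha=1). \tag{7.13}$$

For $L$ a power of two, let $(D_L)$ denote the following statement. When $\alpha>1$, it is

$$\operatorname{Re}\varphi(\xi)\ge c_1\xi^\alpha-1\quad\text{on }[0,L],$$

where $c_1\le|\cos(\pi\alpha/2)|$ is a small constant depending only on $\alpha$. When $\alpha=1$, it is

$$\pi\xi/2-\operatorname{Re}\varphi(\xi)\le\begin{cases}\Omega_L(\xi)&\text{on }[0,L],\\ 1+\xi^{4/5}&\text{on }[0,L^{0.7}].\end{cases}$$

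Assume $|\varphi-\psi|\le1$ on $[-1,1]$. We shall find $a_0,L_0$ such that $(D_L)$ implies $(D_{2L})$ whenever $a\ge a_0$, $L\ge L_0$ and $\tau_a(G)\le e^{-L}$. Remark 2.1 supplies both the assumption and $(D_{L_0})$, so (5.1) follows by induction.

The parameters for the inductive step are:

| | $\lambda_0$ | $r$ | $R$ | $Q$ |
|---|---|---|---|---|
| $\alpha>1$ | $L^{0.7/\alpha}$ | $L^{0.74/\alpha'}$ | $L^{0.75/\alpha'}$ | $\lambda_0R/5$ |
| $\alpha=1$ | $L^{1/2}$ | a large constant | $\log(B\lambda_0)$ | $\lambda_0(\log B)/5$ |

For $\alpha>1$, note that $\lambda_0^\alpha=o(Q)$, $Q\le L^{0.725}$ and $L=o(\lambda_0Q)$. For $\alpha=1$, we choose $r$, then a large constant $B$, and then $a_0$ and $L_0$. The constants $c,C$ do not depend on $B$.

*Step 1: enlarging the interval.* Let $X$ have law $G$. Let $V$ be independent of $X$ and $Z$, with characteristic function $w_L^{n_0}$. Here $n_0$ is an absolute integer, large enough that $w_L^{n_0}$ satisfies (2.3) with $c=1$. Thus $|V|\le b:=n_0b_0$. We claim that

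$$\varepsilon:=\sup_{|x|\le R}|P(X+V\le x)-P(Z+V\le x)|\le\begin{cases}e^{-L^{3/4}},&\alpha>1,\\ e^{-B\lambda_0},&\alpha=1.\end{cases} \tag{7.14}$$

Let $f$ be the difference of the densities of $X+V$ and $Z+V$. The density of $V$ has total variation at most 1, so $|f|\le e^{-L}$ on $I=[-a+b,a-b]$. Let $f_1$ be the part of the Fourier integral for $f$ with $|\xi|\le L$. Then $|f-f_1|\le Ce^{-L}$ on $\mathbb R$.

If $\alpha>1$, then $(D_L)$ gives $|f_1(z)|\le C\exp(C|z|^{\alpha'})$. Apply Lemma 7.1 with the interval $[-1,1]$, $N=\lfloor L^{4/5}\rfloor$ and $\varrho=N^{1/\alpha'}$. We get $|f_1|\le e^{-N}$ on $[-R,R]$.

If $\alpha=1$, then $(D_L)$ gives $|f_1|\le C$ on the strip $|\operatorname{Im}z|\le\pi/2$. In the strip slit along $I$, the harmonic measure of $I$ at a real point $x$ is at least $ce^{-\operatorname{dist}(x,I)}$. This follows by comparison with $e^{\pm\operatorname{Re}z}\cos(\operatorname{Im}z)$. The two-constants theorem gives

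$$|f_1(x)|\le C\exp\big(-cL(1\wedge e^{a-b-R})\big)\le Ce^{-2B\lambda_0},\qquad|x|\le R.$$

In both cases (7.14) follows by integrating from 0, where the d.f.'s differ by at most $e^{-L}$.

*Step 2: removing large negative jumps.* The bound on $\varphi$ over $[-1,1]$ bounds $|\gamma|$, $\sigma^2$ and $\int(1\wedge x^2)\nu(dx)$ in (2.1). Let $Y$ be $X$ with its jumps below $-r$ deleted. The number $N_r$ of these jumps is Poisson with mean $q=\nu(-\infty,-r)\le C$. The Mecke formula and the Cauchy–Schwarz inequality give

$$qP(X+V\le r-x)\le E[N_r;X+V\le-x]\le C\sqrt{qP(X+V\le-x)}.$$

Take $x=r$ if $\alpha>1$, and $x=R$ if $\alpha=1$. By (7.13) and (7.14), we obtain $q\le e^{-cL^{0.74}}$ in the first case. In the second we obtain $q\le e^{-cB\lambda_0}$, provided $r$ is large enough.

Put $M_Y(\lambda)=Ee^{-\lambda(Y+V)}$, and define $M_Z$ likewise. Let $\operatorname{Re}\lambda\ge0$ and $|\lambda|\le2\lambda_0$. Since $P(X\ne Y)\le q$, integration by parts shows that the contributions of $(-R,R]$ to $M_Y$ and $M_Z$ differ by at most

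$$C(\varepsilon+q)(1+\lambda_0R)e^{R\operatorname{Re}\lambda}\le e^{-2Q}|e^{\kappa_0(\lambda)}|. \tag{7.15}$$

For $\alpha=1$ we used $e^{R\operatorname{Re}\lambda}|e^{-\kappa_0(\lambda)}|\le\exp(2\lambda_0\log B+C\lambda_0)$.

*Step 3: the Laplace exponent of $Y$.* Put $\kappa(\lambda)=\log Ee^{-\lambda Y}$. Then

$$\kappa''(\lambda)=\int e^{-\lambda x}\mu(dx),\qquad\mu=\sigma^2\delta_0+x^2\mathbf 1_{\{x\ge-r\}}\nu(dx).$$

In particular, $\kappa''(\lambda+t)\le e^{rt}\kappa''(\lambda)$ for $\lambda,t>0$. We first show that

$$|\kappa-\kappa_0|\le C_*\quad\text{on }[0,2\lambda_0]. \tag{7.16}$$

By the Lévy–Khintchine formula this holds on $[0,4/r]$, with a constant $C_*\ge\log4$.

The ratio $(R-b-\kappa_0'(2\lambda_0))/r$ is as large as we wish. Under tilting by $e^{-\lambda Z}$, with $1/r\le\lambda\le2\lambda_0$, the variable $Z$ has mean $-\kappa_0'(\lambda)$ and variance $\kappa_0''(\lambda)\le2r$. So Chebyshev's inequality, (7.14) and (7.15) give, for these $\lambda$,

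$$M_Z(\lambda)/2\le E[e^{-\lambda(Y+V)};Y+V>-R]\le2M_Z(\lambda). \tag{7.17}$$

Suppose (7.16) holds on $[0,\Lambda]$, where $4/r\le\Lambda<2\lambda_0$. A second difference with step $1/r$ shows that $\kappa''\le Cr^2$ somewhere in $[\Lambda-3/r,\Lambda-1/r]$. Hence $\kappa''\le Cr^2$ throughout $[\Lambda-1/r,\Lambda+1/r]$. A first difference then gives $\kappa'\le\kappa_0'(2\lambda_0)+Cr$ on that interval.

By Chebyshev's inequality again, the truncated expectation in (7.17) is at least $M_Y(\lambda)/2$ there. So $1/2\le M_Y/M_Z\le4$ on $[\Lambda,(\Lambda+1/r)\wedge2\lambda_0]$. This proves (7.16) by induction.

Now let $\lambda$ be complex with $|\lambda-\lambda_0|\le2\lambda_0/3$. By (7.16), the contributions to $M_Y$ and $M_Z$ from outside $(-R,R]$ are at most

$$Ce^{-(2\lambda_0-\operatorname{Re}\lambda)R+\kappa_0(2\lambda_0)+2b\lambda_0}+e^{-R\operatorname{Re}\lambda}\le e^{-3Q/2}|e^{\kappa_0(\lambda)}|.$$

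Also $|Ee^{-\lambda V}|\ge1$, because $|\sinh z|\ge|z|$ for $|\arg z|\le\pi/4$. Together with (7.15), this gives $\kappa-\kappa_0=O(e^{-3Q/2})$ on the disc.

Let $m$ be the image of $\lambda_0^{2-\alpha}e^{-\lambda_0x}\mu(dx)$ under $y=\lambda_0x$. Let $m_0$ be the corresponding measure for $F$. It is $2\delta_0$ if $\alpha=2$. Otherwise it is a constant multiple of $y^{1-\alpha}e^{-y}dy$ on $(0,\infty)$, the constant being 1 if $\alpha=1$. Cauchy's estimate for $\kappa''-\kappa_0''$ gives

$$\Big|\int e^{-zy}\,d(m-m_0)\Big|\le e^{-Q},\qquad|z|\le1/2.$$

Hence $|\int y^jd(m-m_0)|\le j!\,2^je^{-Q}$. Expanding in a Taylor series, we conclude that

$$\Big|\int h\,d(m-m_0)\Big|\le CAe^{-Q}\quad\text{if $h$ is entire and }|h(y)|\le Ae^{|y|/4}\text{ on }\mathbb C. \tag{7.18}$$

*Step 4: conclusion for $\alpha>1$.* Let $L\le\xi\le2L$ and $t=\xi/\lambda_0$, so that $1\le t=o(Q)$. Consider the entire function

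$$h(y)=(1-t^2y^2)\operatorname{sinc}^8\sqrt{Aty}.$$

Substitute $s=Aty$ and use $\int_0^\infty s^{3-\alpha}\operatorname{sinc}^8\sqrt s\,ds<\infty$. For a large constant $A=A(\alpha)$ this gives $\int h\,dm_0\ge ct^{\alpha-2}$. For $\alpha=2$ that bound is immediate.

Since $|h(y)|\le Ce^{Ct+|y|/4}$, (7.18) gives $\int h\,dm\ge ct^{\alpha-2}$ as well. On the real line, $h\le C\mathbf 1_{[-1/t,1/t]}$. Therefore $\mu[-1/\xi,1/\xi]\ge c\xi^{\alpha-2}$, and

$$\operatorname{Re}\varphi(\xi)\ge\tfrac13\xi^2\mu[-1/\xi,1/\xi]\ge c\xi^\alpha.$$

The last constant depends only on $\alpha$, and we take $c_1$ no larger. This proves $(D_{2L})$.

*Step 5: conclusion for $\alpha=1$.* Here the exact slope $\pi/2$ must be recovered. Put $\theta=\sqrt Q/8$, and let $\Psi\in\mathcal B_\theta$ be even. Then (7.18) applies to $\Psi(\sqrt y)$ and to $h(y)=\operatorname{sinc}^4(\theta\sqrt y)$.

The function $h$ is nonnegative on $\mathbb R$, and $\int h\,dm\le\int h\,dm_0+Ce^{-Q/2}\le C/Q$. For $y<0$ we have $|\Psi(\sqrt y)|\le C\|\Psi\|_\infty h(y)$. It follows that

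$$\Big|\int_{[0,\infty)}\Psi(\sqrt y)\,d(m-m_0)\Big|\le C\|\Psi\|_\infty/Q. \tag{7.19}$$

Let $\lambda_0\le\xi\le2L$, $t=\xi/\lambda_0$ and $s=\theta/\sqrt t$. For large $B$ we have $s\ge1$. Put

$$H(x)=(1-\cos x^2)/x^4,\qquad p(x)=(1+|x|)^{-3}.$$

Let $j_s\in\mathcal B_s$ be the probability density proportional to $\operatorname{sinc}^8(sx/8)$. Since $|H'|\le Cp$, we have $|H-H*j_s|\le Cp/s$. Also $cp\le p*j_1\le Cp$.

Applying (7.19) to $\Psi(x)=(p*j_1)(\sqrt t\,x)$ gives $\int_{[0,\infty)}p(\sqrt{ty})\,d(m+m_0)\le C/t$. Applying it to $\Psi(x)=(H*j_s)(\sqrt t\,x)$ then gives

$$\Big|\int_{[0,\infty)}H(\sqrt{ty})\,d(m-m_0)\Big|\le\frac CQ+\frac C{st}\le\frac C{\sqrt{tQ}}.$$

Now $\operatorname{Re}\varphi(\xi)\ge\lambda_0t^2\int_{[0,\infty)}H(\sqrt{ty})\,dm$, while

$$t^2\int H(\sqrt{ty})\,dm_0=t\arctan t-\tfrac12\log(1+t^2).$$

Consequently,

$$\pi\xi/2-\operatorname{Re}\varphi(\xi)\le C\sqrt L\log L+C\xi^{3/2}(L\log B)^{-1/2}.$$

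For large $B$ and $L$, the right side is at most $\Omega_{2L}(\xi)$ on $[L^{0.7},2L]$. On $[L^{0.7},(2L)^{0.7}]$ it is $O(L^{0.55})$, and so at most $\xi^{4/5}$. The range $[0,L^{0.7}]$ is covered by $(D_L)$. Thus $(D_{2L})$ holds. □

PROOF OF PROPOSITION 5.3. For real $\theta\in C_c^\infty(-a,a)$, let $N(\theta)$ be the norm of the functional

$$k\mapsto\iint\theta(x)k(x-y)\,G(dy)\,dx=\frac1{2\pi}\int\hat k\,\hat G\,T$$

on $\mathcal H$. Let $S$ be the maximum of $|\hat G(\xi)T(\xi)|/(1+\xi^2)$, attained at $\xi_0$.

By (ii) and (2.2), $|T(z)|\le C|T(\xi_0)|$ for $|z-\xi_0|\le K^{-6}$. Cauchy's estimate and (ii) then give

$$\hat G(\xi)T(\xi)=\hat G(\xi_0)T(\xi_0)(1+O(K^{-1/2})),\qquad|\xi-\xi_0|\le K^{-7}.$$

Take $\hat k(\xi)=\rho(K^7(\xi-\xi_0))$, where $\rho\ge0$ is a fixed smooth bump supported in $[-1,1]$. The real and imaginary parts of $k$ have norm at most $CK^{21}(1+\xi_0^2)$. The value of the functional at $k$ has modulus at least $cK^{-7}S(1+\xi_0^2)$. Hence $S\le CK^{28}N(\theta)$.

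Parseval's identity, conjugate symmetry and (iii), applied to $\theta/S$, now give

$$\Big|\int\theta(x)(F(x)-G(x))\,dx\Big|\le K^{-30}S\le CK^{-2}N(\theta).$$

By the Hahn–Banach and Riesz theorems, there is a $k\in\mathcal H$ with $\|k\|\le CK^{-2}$ such that

$$G(x)+\int k(x-y)\,G(dy)=F(x)$$

for almost every $x\in(-a,a)$. By right continuity this holds throughout $(-a,a)$. For large $K$, Lemma 3.3 shows that the left side is a translated compound Poisson d.f. □

## REFERENCES

[1] BOAS, R. P. (1954). *Entire Functions.* Academic Press, New York.

[2] CHAUMONT, L. and DONEY, R. A. (2017). On distributions determined by their upward, space-time Wiener–Hopf factor. arXiv:1702.00067.

[3] CHOVER, J., NEY, P. and WAINGER, S. (1973). Functions of probability measures. *J. Analyse Math.* **26** 255–302.

[4] EMBRECHTS, P., GOLDIE, C. M. and VERAVERBEKE, N. (1979). Subexponentiality and infinite divisibility. *Z. Wahrsch. Verw. Gebiete* **49** 335–347.

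[5] IBRAGIMOV, I. A. (1977). On determining an infinitely divisible distribution function by its values on a half-line. *Theory Probab. Appl.* **22** 384–390.

[6] INGHAM, A. E. (1934). A note on Fourier transforms. *J. London Math. Soc.* **9** 29–32.

[7] KWAŚNICKI, M. (2020). Random walks are determined by their trace on the positive half-line. *Ann. H. Lebesgue* **3** 1389–1397.

[8] MONTGOMERY, H. L. (1994). *Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis.* Amer. Math. Soc., Providence, RI.

[9] ROSSBERG, H.-J. (1974). On a problem of Kolmogorov concerning the normal distribution. *Theory Probab. Appl.* **19** 795–798.

[10] ROSSBERG, H.-J. (1979). Limit theorems for identically distributed summands assuming the convergence of the distribution functions on a half axis. *Theory Probab. Appl.* **24** 693–711.

[11] ROSSBERG, H.-J. (1994). Limit theorems involving restricted convergence. *Theory Probab. Appl.* **39** 298–314.

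[12] ROSSBERG, H.-J. and SIEGEL, G. (1975). Continuation of convergence in the central limit theorem. *Theory Probab. Appl.* **20** 866–868.

[13] SATO, K. (1999). *Lévy Processes and Infinitely Divisible Distributions.* Cambridge Univ. Press.

[14] STEUTEL, F. W. and VAN HARN, K. (2004). *Infinite Divisibility of Probability Distributions on the Real Line.* Dekker, New York.

[15] ZAITSEV, A. YU. and ARAK, T. V. (1983). On the rate of convergence in Kolmogorov's second uniform limit theorem. *Theory Probab. Appl.* **28** 351–374.
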